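\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\lip}{\mathrm{Lip}}

\begin{document}

\title{\textbf{An elementary proof of the splitting theorem for infinity harmonic functions on surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ara\'ujo, Magliaro, Mari and Pessoa showed that if a complete surface of non-negative curvature carries a non-constant infinity harmonic function growing at most linearly from above, then the surface is a plane or a flat cylinder and the function is affine. Their argument relies on Gromov--Hausdorff limits and on Savin's Liouville theorem in the plane. We give a short proof that assumes neither. Savin's theorem is reproved along the way, from comparison with cones and a winding number.
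\end{abstract}

\section{Introduction}

This note concerns $\infty$-harmonic functions, that is, continuous viscosity solutions of
\[
\Delta_\infty u \doteq \nabla^2u(\nabla u,\nabla u)=0,
\]
on a complete, connected Riemannian manifold $M$ without boundary. Writing $r$ for the distance from an origin $o\in M$, we consider solutions subject to the one-sided bound
\begin{equation}\label{eq_growth}
\limsup_{r(q)\to\infty}\frac{u(q)}{r(q)}<\infty .
\end{equation}

On $\R^2$, entire solutions of class $C^2$ are affine by a result of Aronsson \cite{aronsson}, and Savin \cite{savin} reached the same conclusion for globally Lipschitz viscosity solutions. Ara\'ujo, Magliaro, Mari and Pessoa \cite[Theorem 1.3]{ammp} carried Savin's theorem over to surfaces, as follows.

\begin{theorem}\label{teo_main}
Suppose that a complete connected surface $M$ with $\Sec\ge0$ carries a non-constant $\infty$-harmonic function $u$ satisfying \eqref{eq_growth}. Then $M$ is isometric to $\R\times N$, where $N$ is $\R$ or a circle $\Sph^1$, in such a way that $u$ is an affine function of the arclength of the first factor alone.
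\end{theorem}

The proof in \cite{ammp} splits a tangent cone at infinity by the Cheeger--Colding theorem, transfers the splitting to $M$, and then quotes Savin's theorem, where the main difficulty lies. Several routes to the latter are known. Savin obtained it through his $C^1$ regularity theory, which Zhang and Zhou \cite{zz} revisited by a capacity argument. Dong, Peng, Zhang and Zhou \cite{dpzz} used the distributional determinant of the Hessian, and Xu \cite{xu} has since described the asymptotics of all entire planar solutions of polynomial growth.

The shortest earlier route we know is implicit in OpenAI's preprint \cite{openai} on $C^{1,\alpha}$ estimates. Section 2 there shows that a Lipschitz solution close to an affine function has small second differences at all smaller scales. Together with the linearity of blowdowns, this yields the Liouville theorem in every dimension. That estimate rests on the theorem on sums \cite[Theorem 3.2]{cil} and on a second order computation for a penalization involving three points.

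Our purpose is to prove Theorem \ref{teo_main} with no regularity theory, no approximation of the equation and no theorem on sums. The equation enters only through comparison with cones and planes (Lemma \ref{lem_comparison}). There are three steps.
\begin{itemize}
\item[$(i)$] Proposition \ref{prop_connected}. If $u$ is Lipschitz and $\infty$-harmonic on $\R^2$, then $\{u>P\}$ is connected for every affine $P$, apart from at most two values of $\nabla P$.
\item[$(ii)$] Theorem \ref{teo_plane}. Such a $u$ is affine. Indeed, suppose that the graph lies below a chord at some point. As we tilt a plane about that chord, the paths given by $(i)$ must jump from one side of the point to the other, which the minimum principle forbids.
\item[$(iii)$] Section \ref{sec_surfaces}. The points where $u$ is largest and smallest on large balls of $M$ produce a line. Hence $M$ is covered by $\R^2$, and $(ii)$ applies.
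\end{itemize}

The idea of studying the components of $\{u>P\}$, and of playing the flatness of $u$ against a component confined to a thin strip, is Savin's \cite{savin}. He selects $P$ by a tangent plane argument and makes quantitative estimates along discrete gradient lines. What we believe to be new is the replacement of these two ingredients by the winding argument in $(ii)$ and by a single comparison on a triangle in $(i)$. The lemmas of Section \ref{sec_prelim} are known, and we prove them to keep the note self-contained. Step $(iii)$ is the Toponogov argument of \cite[Lemma 4.1]{ammp}, applied directly on $M$. Unlike the methods of \cite{savin,openai}, ours gives no local regularity, and unlike that of \cite{openai} it is confined to dimension two.

\section{Preliminaries}\label{sec_prelim}

\subsection*{Segments and lines}

By a segment in $M$ we mean a minimizing geodesic of unit speed, and by a line a geodesic $\R\to M$ all of whose compact pieces are segments. We quote two classical theorems on complete manifolds with $\Sec\ge0$, see \cite[Chapters 4 and 10]{bbi} or \cite{petersen}.
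\begin{itemize}
\item[-] \emph{Toponogov's theorem.} If $\sigma_1,\sigma_2\colon[0,R]\to M$ are segments with the same initial point, then $\di(\sigma_1(t),\sigma_2(t))/t$ is non-increasing on $(0,R]$.
\item[-] \emph{The splitting theorem.} If $M$ contains a line, then $M$ is isometric to $\R\times N$ for some complete manifold $N$.
\end{itemize}

\subsection*{Cones and linear growth}

A continuous function $u$ is $\infty$-harmonic if $\Delta_\infty\phi(x)\ge0$ whenever $\phi$ is $C^2$ near $x$ and $u-\phi$ has a local maximum at $x$, and if the same holds for $-u$. This property is preserved by local isometries, by multiplying $u$ by a constant or adding a constant to it, and on $\R^2$ by dilations. The following comparison principle is due to Crandall, Evans and Gariepy \cite{ceg}.

\begin{lemma}\label{lem_comparison}
Let $u$ be $\infty$-harmonic on $M$ and let $\Omega\Subset M$ be open and non-empty. Let $C$ be either a cone $\lambda\,\di(a,\cdot)$ with $\lambda\ge0$ and $a\notin\Omega$, or an affine function if $M=\R^2$. Then the maximum of $u-C$ over $\overline\Omega$ is attained on $\partial\Omega$.
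\end{lemma}

\begin{proof}
Up to a constant, $C=\lambda\rho$ with $\lambda\ge0$, where $\rho$ is either $\di(a,\cdot)$ or a linear function with unit gradient. For $\eps>0$ set $f(t)=\lambda t-\eps\exp(-t)$, so that $f'>0>f''$. Suppose that $u-f(\rho)$ has a local maximum at $x\in\Omega$.

We may assume that $\rho$ is smooth near $x$, by Calabi's trick: in the case of a cone, pick an interior point $a'$ of a segment from $a$ to $x$ and replace $\rho$ by $\di(a,a')+\di(a',\cdot)$. The new function is smooth near $x$, is at least $\rho$, and equals $\rho$ at $x$. Now $|\nabla\rho|\equiv1$ near $x$ gives $\Delta_\infty f(\rho)=(f')^2f''<0$ at $x$, a contradiction. Thus $u-f(\rho)$ attains its maximum on $\partial\Omega$, and we let $\eps\to0$.
\end{proof}

The next lemma is a form of \cite[Lemma 2.2]{ammp}; see also \cite[Proposition 7.1]{crandall}.

\begin{lemma}\label{lem_growth}
Let $u$ be a non-constant $\infty$-harmonic function on $M$ satisfying \eqref{eq_growth}. Then $\ell\doteq\lip(u,M)$ is finite, and for large $R$ there are points $q_R^\pm$ such that
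\[
r(q_R^\pm)=R,\qquad \lim_{R\to\infty}\frac{u(q_R^\pm)-u(o)}{R}=\pm\ell .
\]
\end{lemma}

\begin{proof}
Set $S(x,R)=R^{-1}\max_{\overline B_R(x)}\big(u-u(x)\big)\ge0$. Lemma \ref{lem_comparison} on $B_R(x)\setminus\{x\}$ gives
\begin{equation}\label{eq_slope}
u(y)-u(x)\le S(x,R)\,\di(x,y)\qquad\forall\,y\in\overline B_R(x).
\end{equation}
Since $\overline B_R(x)\subset\overline B_{R+r(x)}(o)$, we also have
\[
R\,S(x,R)\le\big(R+r(x)\big)\,S\big(o,R+r(x)\big)+u(o)-u(x).
\]
Letting $R\to\infty$ in \eqref{eq_slope} therefore shows that $\ell\le\liminf_{R\to\infty}S(o,R)$, which is finite by \eqref{eq_growth}. As $S(o,R)\le\ell$, it follows that $S(o,R)\to\ell>0$.

Let $q_R^+$ maximize $u$ on $\overline B_R(o)$. Once $S(o,R)>0$, inequality \eqref{eq_slope} with $x=o$ forces $r(q_R^+)=R$. Finally, $-u$ is Lipschitz, so it satisfies \eqref{eq_growth} too, and the same argument provides $q_R^-$.
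\end{proof}

In the plane, this implies that blowdowns are linear. The argument is the one used by Crandall and Evans \cite{ce} for blowups.

\begin{lemma}\label{lem_blowdown}
Let $u$ be $\infty$-harmonic on $\R^2$ with $\lip(u,\R^2)=1$. There are a unit vector $e$ and radii $R_j\to\infty$ such that, for every $z\in\R^2$,
\begin{equation}\label{eq_blowdown}
\frac{u(z+R_jx)}{R_j}\longrightarrow\langle e,x\rangle\qquad\text{locally uniformly in }x.
\end{equation}
\end{lemma}

\begin{proof}
Because $u$ is Lipschitz, it is enough to treat $z=0$. By the Arzel\`a--Ascoli theorem, along some $R_j\to\infty$ the left hand side converges to a $1$-Lipschitz function $v$. By Lemma \ref{lem_growth}, for each $t>0$ there are points $a_t^\pm$ of norm $t$ with $v(a_t^\pm)=\pm t$. Then $|a_t^+-a_s^-|\ge t+s$ for all $s,t>0$, so $a_t^+$ and $a_s^-$ point in opposite directions. Hence $a_t^\pm=\pm te$ for a single unit vector $e$, and
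\[
t-|x-te|\le v(x)\le|x+te|-t .
\]
Both bounds tend to $\langle e,x\rangle$ as $t\to\infty$.
\end{proof}

\section{The Euclidean plane}

We first show that the region where $u$ lies above a plane is connected. Balls in this section are centered at the origin.

\begin{proposition}\label{prop_connected}
Let $u$ and $e$ be as in Lemma \ref{lem_blowdown}, and let $P$ be an affine function with gradient $p\notin\{0,e\}$. Then $\{u>P\}$ is connected.
\end{proposition}

\begin{proof}
Suppose that $\{u>P\}$ has two distinct components. By \eqref{eq_blowdown},
\[
\eta_j\doteq\max_{x\in\overline B_{R_j}}\big|u(x)-P(x)-\langle e-p,x\rangle\big|=o(R_j).
\]
The convex set $\{x\in\overline B_{R_j}:\langle e-p,x\rangle>\eta_j\}$ lies in $\{u>P\}$, so it misses one of the two components. After passing to a subsequence, it misses the same component $W$ for every $j$. Thus $W$ is open, $u=P$ on $\partial W$, and
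\begin{equation}\label{eq_thin}
0<u-P\le2\eta_j\qquad\text{on }\,W\cap\overline B_{R_j}.
\end{equation}

\smallskip
\noindent\emph{Step 1: the slope of $u$ in $W$ is at most $|p|$.}
Fix $a\in\overline W$. Since $P(a)\le u(a)$, we have $P(x)\le u(a)+|p|\,|x-a|$ for all $x$. For $R_j>|a|$, the inequality
\[
u(x)\le u(a)+\Big(|p|+\frac{2\eta_j}{R_j-|a|}\Big)|x-a|
\]
therefore holds at $a$, on $\partial W$ and, by \eqref{eq_thin}, on $W\cap\partial B_{R_j}$. Lemma \ref{lem_comparison} extends it to $(W\cap B_{R_j})\setminus\{a\}$. Letting $j\to\infty$,
\begin{equation}\label{eq_lipW}
u(x)-u(a)\le|p|\,|x-a|\qquad\forall\,x\in W,\ a\in\overline W .
\end{equation}

\smallskip
\noindent\emph{Step 2: $W$ contains a ray transversal to $e$.}
Fix $z\in W$ and set $\nu=-p/|p|$. If a point $a=z+t\nu$ with $t>0$ were in $\partial W$, we would get
\[
u(z)-u(a)>P(z)-P(a)=|p|\,|z-a|,
\]
against \eqref{eq_lipW}. So the ray $\{z+t\nu:t\ge0\}$ lies in $W$. Evaluating \eqref{eq_thin} at $z+R_j\nu/2$, dividing by $R_j$ and using \eqref{eq_blowdown}, we find $\langle e-p,\nu\rangle=0$, that is, $\langle e,\nu\rangle=-|p|$. In particular $|p|\le1$, and equality would give $e=-\nu=p$. Hence
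\begin{equation}\label{eq_transversal}
|\langle e,\nu\rangle|=|p|<1 .
\end{equation}

\smallskip
\noindent\emph{Step 3: the slope of $u$ exceeds $|p|$ somewhere on the ray.}
Fix $\lambda\in(|p|,1)$. For $\delta>0$, let $T$ be the closed triangle with base $[0,2\nu]$ and apex $a=\nu-\delta e$, which is non-degenerate by \eqref{eq_transversal}. As $\delta\to0$, the directions of the two sides issuing from $a$ tend to $\pm\nu$. By \eqref{eq_transversal}, we can thus fix $\delta$ so small that
\[
\varphi(x)\doteq\langle e,x-a\rangle-\lambda|x-a|
\]
is non-positive on these two sides. On the other hand, $\varphi(\nu)=(1-\lambda)\delta>0$. By \eqref{eq_blowdown}, $\varphi$ is the uniform limit on $T$ of
\[
\varphi_j(x)\doteq\frac{u(z+R_jx)-u(z+R_ja)}{R_j}-\lambda|x-a| .
\]
Fix $j$ so large that $\varphi_j(\nu)$ exceeds the maximum of $\varphi_j$ on the two sides. By Lemma \ref{lem_comparison}, $\varphi_j$ attains its maximum over $T$ on $\partial T$, hence at a point $b$ of the base. For $x$ on the segment $[a,b]$, the inequality $\varphi_j(x)\le\varphi_j(b)$ reads
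\[
u(z+R_jb)-u(z+R_jx)\ge\lambda R_j|b-x| .
\]
But $z+R_jb\in W$ by Step 2, so $z+R_jx\in W$ as well when $x\ne b$ is close to $b$. Since $\lambda>|p|$, this contradicts \eqref{eq_lipW}.
\end{proof}

Savin's theorem now follows by tilting $P$.

\begin{theorem}\label{teo_plane}
Every Lipschitz $\infty$-harmonic function on $\R^2$ is affine.
\end{theorem}

\begin{proof}
We may assume that $\lip(u,\R^2)=1$. It suffices to prove that $u$ is concave, since the same then holds for $-u$. Suppose that it is not. After a rigid motion and the addition of a constant, $u(0)=0$ and there are points $z_\pm=(t_\pm,0)$ with
\[
t_-<0<t_+,\qquad\frac{u(z_-)}{t_-}<\frac{u(z_+)}{t_+}.
\]
Let $e=(e_1,e_2)$ be given by Lemma \ref{lem_blowdown}, and choose $\alpha\notin\{0,e_1\}$ strictly between these two quotients. For $s\in\R$ define
\[
P_s(x)=\alpha x_1+sx_2,\qquad U_s=\{u>P_s\}.
\]
The open set $U_s$ contains $z_\pm$ but not the origin, and it is connected by Proposition \ref{prop_connected}. Take a path in $U_s$ from $z_-$ to $z_+$, and let $\theta(s)$ be the increment of the polar angle along it.

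The number $\theta(s)$ does not depend on the path. Otherwise, $U_s$ would contain a closed curve with non-zero winding number about the origin. The component $\Omega$ of its complement containing the origin would be bounded, with $P_s-u<0$ on $\partial\Omega$. Lemma \ref{lem_comparison}, applied to $-u$ and $-P_s$, would then give $P_s(0)-u(0)<0$, which is false.

A path in $U_s$ is compact, so it also lies in $U_{s'}$ for all $s'$ near $s$. Hence $\theta$ is locally constant, and therefore constant on $\R$.

However, $u$ is $1$-Lipschitz, so $u-P_2$ increases at rate at least $1$ as $x_2$ decreases. For large $h$, the polygonal path with successive vertices
\[
z_-,\qquad(t_-,-h),\qquad(t_+,-h),\qquad z_+
\]
thus lies in $U_2$. It passes below the origin, so $\theta(2)=\pi$. In the same way, for large $h$ its mirror image in the $x_1$-axis lies in $U_{-2}$, so $\theta(-2)=-\pi$. This is a contradiction.
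\end{proof}

\section{Surfaces with $\Sec\ge0$}\label{sec_surfaces}

It remains to find a line in $M$.

\begin{proof}[Proof of Theorem \ref{teo_main}]
Let $\ell\in(0,\infty)$ and $q_R^\pm$ be as in Lemma \ref{lem_growth}, and let $\sigma_R^\pm\colon[0,R]\to M$ be segments from $o$ to $q_R^\pm$. For fixed $t>0$ and $R\ge t$, Toponogov's theorem gives
\[
2\ \ge\ \frac{\di\big(\sigma_R^+(t),\sigma_R^-(t)\big)}{t}\ \ge\ \frac{\di(q_R^+,q_R^-)}{R}\ \ge\ \frac{u(q_R^+)-u(q_R^-)}{\ell R},
\]
and the last term tends to $2$ as $R\to\infty$. Along a sequence of radii the initial velocities of $\sigma_R^\pm$ converge, and the limiting unit speed geodesics $\sigma^\pm\colon[0,\infty)\to M$ satisfy $\di(\sigma^+(t),\sigma^-(t))=2t$ for all $t>0$. Together they form a line. By the splitting theorem, $M=\R\times N$ with $N$ complete, connected and one-dimensional, so $N$ is $\R$ or a circle.

In either case there is a Riemannian covering $\Pi\colon\R\times\R\to\R\times N$ which is the identity on the first factor. The lift $u\circ\Pi$ is $\infty$-harmonic and $\ell$-Lipschitz, hence affine by Theorem \ref{teo_plane}. If $N$ is a circle, the lift is periodic in the second variable, and so does not depend on it. If $N=\R$, we rotate the splitting of $M=\R^2$ so that its first factor is parallel to $\nabla u$. In both cases $u$ is an affine function of the arclength of the first factor alone.
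\end{proof}

\end{document}
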